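# Arrow's theorem for lotteries: dictatorship or maximal lotteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the social welfare functions on lotteries that satisfy weak Pareto and independence of irrelevant alternatives, when social preferences need only be continuous and convex. Voters may have any continuous preferences that respect stochastic dominance. Suppose there are at least five alternatives, and the domain allows an alternative to be added at the top, at the bottom, or as a copy. Then every such function is either dictatorial or weighted pairwise utilitarian, the rule that selects maximal lotteries. We assume no transitivity over lotteries, utility representation, anonymity or neutrality. We also characterize pairwise utilitarianism among voting rules, and remove Fishburn's symmetry axiom from the theorems of Brandl and Brandt.

## 1. Previous results

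Choice among lotteries does not require transitivity: a continuous convex preference has a maximal element in every nonempty compact convex set [13]. Arrow suggested that a broader notion of rationality over lotteries might resolve his paradox [1, pp. 20–21]. The best previous results on which rules then satisfy his axioms are the following.

* **Kalai–Schmeidler and Hylland** [9, 10]. Suppose voters range over all expected utility preferences, society also maximizes expected utility, and there are at least four alternatives. Then Arrow's axioms force a dictatorship.
* **Brandl and Brandt** [2]. Suppose voters and society have skew-symmetric bilinear (SSB) preferences, that is, continuous convex preferences that also satisfy Fishburn's symmetry axiom [7]. Assume strong Pareto, independence and a rich domain. Then an *anonymous* rule exists only if voters have pairwise comparison preferences (their Theorem 1). On such domains, with at least five alternatives, every rule is pairwise utilitarian with positive weights (their Theorem 2).

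Brandl and Brandt leave open whether symmetry is needed. They also show that their Theorem 1 fails if anonymity is weakened to non-dictatorship. Other positive results weaken Arrow's independence requirements [6, 12], or characterize maximal lotteries by variable-electorate and composition axioms [3, 4].

Both results above assume a linear or bilinear form from the outset, for voters and for society. We give a classification that assumes neither.

## 2. New results

Let $A$ be a finite set of at least five alternatives and $N$ a finite set of at least two voters. For $X\subseteq A$, the face $\Delta_X\subset\mathbb R^X$ is the set of lotteries on $X$.

A *preference* is an asymmetric relation $\succ$ on $\Delta_A$. Write $p\sim q$ if neither lottery is preferred, and $p\succsim q$ if $q\not\succ p$. Put
$$U(q)=\{p:p\succ q\},\qquad L(q)=\{p:q\succ p\},\qquad I(q)=\{p:p\sim q\}.$$
As in [2], $\succ$ is *continuous* if all $U(q)$ and $L(q)$ are open. It is *convex* if these sets and their complements are convex. It is *SSB* if $p\succ q\iff\phi(p,q)>0$ for a skew-symmetric bilinear form $\phi$, which is then unique up to a positive factor [7].

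A *social welfare function* (SWF) on a nonempty domain $\mathcal D$ maps each profile $R=(\succ_i)\in\mathcal D^N$ to a continuous convex preference ${\succ}=f(R)$. It is *Arrovian* if it satisfies:

* **Weak Pareto.** If $p\succ_i q$ for all $i$, then $p\succ q$.
* **IIA.** For each $X$, the restriction of $f(R)$ to $\Delta_X$ depends only on the restriction of $R$ to $\Delta_X$.

Let $\pi_i(a,b)$ be $1$, $0$ or $-1$ according as $a\succ_i b$, $a\sim_i b$ or $b\succ_i a$, and extend bilinearly. The form $\pi_i$ represents the *pairwise comparison (PC) extension* of voter $i$'s preference on $A$. Given weights $w_i\ge0$ summing to one, *pairwise utilitarianism* is the rule
$$p\succ q\iff\sum_i w_i\pi_i(p,q)>0 .$$
Its maximal elements are the *maximal lotteries* [8] of the weighted electorate.

A preference is *monotone* if it ranks $A$ by a weak order and respects stochastic dominance for that order. That is, strict dominance implies $\succ$, and mutual dominance implies $\sim$.

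A domain is *extendable* if the following holds. For each of its preferences, each $X$ with $|X|\le4$ and each $y\notin X$, it contains preferences with the same restriction to $\Delta_X$ in which $y$ is, respectively:

1. a *top*, preferred to every alternative of $X$;
2. a *bottom*, worse than every alternative of $X$;
3. a *copy* of any prescribed $x\in X$, so that lotteries on $X\cup\{y\}$ are compared by replacing $y$ with $x$.

For example, take any family of continuous preferences over money lotteries that strictly respect stochastic dominance. Let each alternative pay the voter an arbitrary sum from an open interval. The resulting domain is extendable. This covers expected utility, rank-dependent utility, disappointment aversion, PC preferences, and their unions.

**Theorem A (classification).** *Let $f$ be an Arrovian SWF on an extendable domain $\mathcal D$ of continuous monotone preferences. Exactly one of the following holds.*

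1. *There is a dictator $d$: the relation $f(R)$ contains $\succ_d$ and depends only on $\succ_d$.*
2. *The rule $f$ is pairwise utilitarian with at least two positive weights, and every preference in $\mathcal D$ is contained in its PC extension.*

*Conversely, pairwise utilitarianism is Arrovian whenever every preference in $\mathcal D$ is contained in its PC extension.*

**Corollary.** *Suppose such a domain contains even one preference that is a weak order on lotteries and strictly ranks four alternatives. Then every Arrovian SWF on it is dictatorial.*

For five or more alternatives, this removes expected utility from both sides of the Kalai–Schmeidler–Hylland theorem, and removes social transitivity as well.

Escaping dictatorship does not require that voters hold PC preferences, provided Pareto is applied only to the comparisons their rankings imply.

**Theorem B (voting rules).** *Let ballots be all linear orders on $A$, or all weak orders. A map from ballot profiles to continuous convex preferences is pairwise utilitarian if and only if:*

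* *the social preference on each $\Delta_X$ depends only on the rankings of $X$; and*
* *$p\succ q$ whenever $p$ strictly stochastically dominates $q$ for every voter.*

*With anonymity, the rule is unique.*

The third theorem is set in the framework of [2], where preferences on $A$ may be cyclic. It uses three definitions.

* A domain is *rich* if it contains total indifference and is closed under reversal and under permutations of $A$. In addition, for each member and each $X$ with $|X|\le4$, it must contain a preference with the same comparisons among the alternatives of $X$ and some alternative below all of them.
* *Strong Pareto* says that $p\succsim_i q$ for all $i$ implies $p\succsim q$, strictly if some voter's preference is strict.
* Fishburn's *dominance* adds to convexity that $p\succ q$ and $p\succsim r$ imply $p\succ\lambda q+(1-\lambda)r$ for $0<\lambda<1$, and likewise with all preferences reversed.

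**Theorem C (no symmetry).** *Let $f$ be an SWF on a rich domain $\mathcal D$ satisfying IIA and strong Pareto.*

1. *If $\mathcal D$ consists of PC preferences, then $f$ is pairwise utilitarian with positive weights.*
2. *If $f$ is anonymous and the members of $\mathcal D$ are continuous, convex and satisfy dominance, then $\mathcal D$ consists of PC preferences.*

Part 1 answers the question of [2] for their Theorem 2 exactly. Part 2 answers it for their Theorem 1 while keeping dominance, which their axioms imply, for individuals only. I do not know whether dominance can be dropped there. Theorem A needs neither dominance nor anonymity, but its domain conditions differ from theirs.

The main tool is Theorem D below. Roughly, it says that one interior failure of transitive indifference forces a convex preference to be bilinear everywhere.

## 3. The geometry of one preference

In this section $\succ$ is continuous and convex on $\Delta_X$, whose relative interior is $\Delta_X^\circ$. Functionals are linear on $\mathbb R^X$. A face is *small* if it has at most four alternatives. *Dually* means with all preferences reversed.

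Convexity gives two facts.

**(F1)** If $p_j\succ q_k$ for all $j,k$, then every mixture of the $p_j$ is preferred to every mixture of the $q_k$. The same holds for $\sim$.

**(F2)** If $p',p,q,q'$ lie in this order on a line and $p\succ q$, then $p'\succ q'$.

We often use that a functional taking both signs on $\Delta_X$ takes both signs near each of its zeros.

Call $y$ *two-sided* if $U(y)$ and $L(y)$ are nonempty. Separating each of these open convex sets from its convex complement gives
$$U(y)=\{u>0\},\qquad L(y)=\{\ell<0\},$$
where $u$ and $\ell$ take both signs. These are the upper and lower *normals* at $y$. Each is unique up to a positive factor. They may differ from each other.

A face has *betweenness* if, whenever $p\succ q$ in it, the whole segment $[p,q]$ is strictly ordered.

**(F3)** Suppose $b\succ a$ and the edge $[a,b]$ has betweenness. Every $P\in(a,b)$ is two-sided. Either normal $u$ at $P$ vanishes at $P$ and can be scaled so that $u(b-a)=1$. We always use this scaling. Then $u(x)$ is determined by the preference on the triangle $\Delta_{\{a,b,x\}}$.

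**Lemma 1.** *Two continuous convex preferences coincide if either*

*(a) they agree on all small faces; or*

*(b) they agree on all triangles, have betweenness on edges, and rank $X$ by a weak order.*

*Proof.* (a) Let $K\subseteq\Delta_X$ be closed and convex with convex complement. Suppose an extreme point of $K$ lies on no edge. Take a small circle in $\Delta_X$ centred there. Exactly one point of each antipodal pair lies in $K$. The circle is then a disjoint union of two nonempty closed sets, which is impossible. So $K$ is the convex hull of its points on edges.

Apply this to the complement of $U(q)$ for $q$ on an edge. The small faces thus determine whether $p\succ q$ for every $p$ and every such $q$. Now apply it to the complement of $L(p)$.

(b) By the proof of (a), it suffices to compare $p\in(a,b)$ with $q\in(c,e)$, for four distinct alternatives. If $a\not\sim b$ or $c\not\sim e$, then (F3) determines the comparison. Otherwise the four comparisons between $\{a,b\}$ and $\{c,e\}$ are alike, and (F1) applies. ∎

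An alternative $z$ is a *floor* if $p\succ(1-\varepsilon)p+\varepsilon z$ for all $p\ne z$ and $0<\varepsilon\le1$. A *ceiling* is defined dually.

**Lemma 2.** *Suppose $\succ$ has a continuous convex extension with an additional alternative as floor, and one with an additional alternative as ceiling. Then $\Delta_X$ has betweenness.*

*Proof.* Let $p\succ q$ and $y_s=sp+(1-s)q$. Suppose $p\succ y_s$. In the extension with a floor, $y_s$ is two-sided and lies in the closure of $L(y_s)$. Its lower normal therefore has $\ell(y_s)=0$. Since $\ell\ge0$ near $p$, we have $\ell(p)>0$. Hence $y_s\succ y_{s'}$ for all $s'<s$.

Dually, $y_s\succ q$ implies $y_{s'}\succ y_s$ for all $s'>s$.

For small $s>0$, continuity gives $p\succ y_s$, and hence $y_s\succ q$. By (F2), $y_s\succ q$ for all $s>0$. The dual statement finishes the proof. ∎

Say that a skew-symmetric form $\phi$ *almost represents* $\succ$ if its sign gives the comparison of $p$ and $q$ whenever at least one of them is interior.

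**Lemma 3.** *If $\phi$ almost represents $\succ$ and all small faces have betweenness, then $\phi$ represents $\succ$.*

*Proof.* Let $p,q$ lie in a small face, with midpoint $y$. Suppose $\phi(p,q)>0$ or $p\succ q$. In either case $y$ is two-sided. The open half-space $U(y)$ agrees with $\{\phi(\cdot,y)>0\}$ on the interior, hence everywhere. Therefore
$$p\succ q\iff p\succ y\iff\phi(p,q)>0.$$
Apply Lemma 1(a). ∎

Call $\succ$ *regular* if every interior $q$ lies in the closures of both $U(q)$ and $L(q)$. A floor or a ceiling implies regularity. At such a $q$, both normals vanish and define disjoint half-spaces. So they are a single functional $v_q$, up to positive factors, and $I(q)=\Delta_X\cap\ker v_q$.

Scaled to norm one, $v_q$ is continuous in $q$. Indeed, any limit of $v_{q_k}$ with $q_k\to q$ is nonnegative on $U(q)$ and nonpositive on $L(q)$.

A regular preference is *flat* if, for every interior $q$, all points of $I(q)$ are mutually indifferent.

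**Lemma 4.** *Let $\succ$ be regular and let $u$ be a normal at a two-sided point $y$.*

*(a) If $\succ$ is flat, then $\ker v_r=\ker u$ for every interior zero $r$ of $u$.*

*(b) If $\delta$ has coordinate sum zero and $v_q(\delta)\ge0$ for all interior $q$, then $u(\delta)\ge0$.*

*Proof.* By duality, assume $u$ is the upper normal.

(a) The point $r$ lies on the boundary of $U(y)$, so $r\sim y$. Flatness gives $I(r)\subseteq I(y)$, so $u\le0$ on $I(r)$. Since $r$ is interior and $u(r)=0$, the functional $u$ vanishes on $I(r)$.

(b) Otherwise there are interior points $p$ and $p'=p+\varepsilon\delta$, with $\varepsilon>0$, such that $u(p)>0>u(p')$. For interior $q$ near $y$ we have $v_q(p')\ge v_q(p)>0$, so $p'\succ q$. Thus $v_{p'}\le0$ near $y$, which forces $v_{p'}(y)<0$. This means $p'\succ y$, contradicting $u(p')<0$. ∎

**Theorem D (rigidity).** *A regular preference that is not flat is almost represented by a skew-symmetric bilinear form.*

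Flat preferences include the strictly monotone betweenness preferences of Dekel [5], which need not be SSB. The functionals $v_q$ go back to Fishburn [7]; see also Nakamura [11]. Theorem D is a local analogue of the classical fact that null polarities of projective space come from alternating forms.

*Proof.* We use the following observation twice. Two independent functionals with a common interior zero still have one after a small perturbation.

*Step 1: a local representation.* Choose an interior $c$ and $r\succ s$ in $I(c)$. Moving $r$ and $s$ slightly towards $c$, we may take them interior. Fix $v_s$. For interior $q\succ s$, scale $v_q$ so that
$$v_q(s)=-v_s(q).\tag{1}$$

The functionals $v_r,v_s$ are independent, since $v_r(r)=0\ne v_s(r)$. Both vanish at $c$. So for $r'$ near $r$, the subspace $\ker v_{r'}\cap\ker v_s$ meets $\Delta_X^\circ$ and is spanned by that intersection.

Every point of the intersection is indifferent to $r'$ and $s$, hence to each $y=\alpha r'+\beta s\in(r',s)$. Thus $v_y$ lies in the span of $v_{r'}$ and $v_s$. The elements of that span vanishing at $y$ form a line, and by (1) this line contains $\alpha v_{r'}+\beta v_s$. Hence
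$$\ker v_y=\ker(\alpha v_{r'}+\beta v_s).\tag{2}$$

Choose a basis $(r_j)$ of $\mathbb R^X$ consisting of lotteries near $r$. There is an open neighbourhood $O\subseteq\Delta_X^\circ$ of $(r+s)/2$ such that $r_j\succ q\succ s$ for all $j$ and all $q\in O$. Each such $q$ is indifferent to some $\alpha r_j+\beta s$ with $\alpha,\beta>0$. By (2),
$$\alpha v_q(r_j)+\beta v_q(s)=0=\alpha v_{r_j}(q)+\beta v_s(q).$$
Adding and using (1) gives $v_q(r_j)=-v_{r_j}(q)$.

Define a bilinear form by $\phi(r_j,\cdot)=-v_{r_j}$. Then $v_q=\phi(\cdot,q)$ for $q\in O$. Since $\phi(q,q)=0$ on $O$, the form is skew-symmetric.

*Step 2: the rank is at least four.* No interior $p$ has $\phi(p,\cdot)=0$, since $I(p)$ would then contain $O$. Two distinct points $y,y'\in O\cap[r,s]$ give independent functionals $\phi(\cdot,y)$ and $\phi(\cdot,y')$, both vanishing at $c$. If $\phi$ had rank two, this would give $\phi(c,\cdot)=0$. The rank is even, so it is at least four.

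*Step 3: propagation.* Call interior points $p,q$ *adjacent* if $\phi(p,q)=0$. The points adjacent to some point of a given open set form an open set. This is because $\phi(\cdot,p)$ changes sign near each interior zero.

Fix an interior $q$. The vectors $p$ with $\phi(\cdot,p)\in\mathbb R\,\phi(\cdot,q)$ form a subspace of codimension at least three. So some $p$ adjacent to $q$ lies outside it. The independent functionals $\phi(\cdot,p)$ and $\phi(\cdot,q)$ both vanish at $q$. By the opening observation, every point near $p$ has a common neighbour with $q$.

Each component of the adjacency graph therefore contains a nonempty open set. Taking neighbours repeatedly shows that the component is open. Since $\Delta_X^\circ$ is connected, there is only one component.

Suppose $\ker v_q=\ker\phi(\cdot,q)$ throughout an open set $W$, and let $p$ be adjacent to a point of $W$. Then $v_p$ vanishes on $W\cap\ker\phi(\cdot,p)$, which spans $\ker\phi(\cdot,p)$. So the same equality holds at $p$. Starting from $O$, we obtain it at every interior point.

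By continuity, $v_q$ is a *positive* multiple of $\phi(\cdot,q)$ throughout the interior. ∎

## 4. From unanimous chains to bilinearity

To *add* an alternative to $X$, where $|X|\le4$, means to change the profile while keeping its restriction to $\Delta_X$. By IIA this preserves the social preference on $\Delta_X$. A *chain* is a set of alternatives that all voters rank in the same strict linear order.

In this section one voter is allowed. We assume IIA and:

**(H1)** Any alternative outside a set $X$ with $|X|\le4$ can be added to it as a unanimous top, or as a unanimous bottom.

**(H2)** In every face, a unanimous bottom is a social floor and a unanimous top is a social ceiling.

By Lemma 2, social preferences have betweenness on small faces. Theorem D and Lemma 3 then give:

$$\textit{On every face where the social preference is regular, it is flat or SSB.}\tag{3}$$

Write $N_{ab}=\{i:a\succ_i b\}$. Call $f$ *ordinal* if the social preference on each $\Delta_X$ depends only on the voters' comparisons of the alternatives in $X$.

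**Proposition 5.** *Suppose the social preference on every three-element chain is PC.*

*(a) Let $|X|\le4$ and let $z\notin X$ be a unanimous bottom. The social preference on $\Delta_{X\cup\{z\}}$ has an SSB representation with $\phi(x,z)=1$ for all $x\in X$.*

*(b) If $f$ is ordinal, there are functions $g_{ab}$ such that every $f(R)$ is represented by $\phi(a,b)=g_{ab}(N_{ab},N_{ba})$. These are the values normalized as in (a).*

*Proof.* (a) First let $|X|\le3$, and add a unanimous top $t$ to $X\cup\{z\}$. Every triangle $\{t,x,z\}$ is PC. So if the enlarged face is SSB, we can normalize
$$\phi(t,x)=\phi(x,z)=\phi(t,z)=1\qquad(x\in X).\tag{4}$$

Suppose instead that it is flat. Let $\psi$ be the skew-symmetric form that satisfies (4) and vanishes on $X\times X$. It has rank two. By (F3), the upper normal at each $P\in(z,t)$ is $\psi(\cdot,P)$.

Every interior $q$ has $\psi(q,z)>0>\psi(q,t)$, so $\psi(q,P)=0$ for some such $P$. By Lemma 4(a), and since $\psi$ has rank two,
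$$\ker v_q=\ker\psi(\cdot,P)=\ker\psi(\cdot,q).$$
Both $v_q$ and $\psi(\cdot,q)$ are negative at $z$. So $\psi$ almost represents the preference, and by Lemma 3 represents it. Thus (4) holds in both cases.

Now let $|X|=4$. Define $\phi$ from the normalized triangles $\{x,y,z\}$. By the first part, it represents the social preference on $T\cup\{z\}$ for every triple $T\subset X$. If $X\cup\{z\}$ is SSB, we are done.

If it is flat, apply Lemma 4(a) to a relative interior point of $\Delta_{T\cup\{z\}}$, where $T=\{a,b,c\}$. It shows that $\phi$ vanishes identically on a three-dimensional subspace of $\mathbb R^{T\cup\{z\}}$. Its Pfaffian there is therefore zero:
$$\phi(a,b)+\phi(b,c)+\phi(c,a)=0 .$$
Hence society ranks $X\cup\{z\}$ by a weak order. Lemma 1(b) shows that $\phi$ represents the preference.

(b) The normalized value of $\phi(a,b)$ on $\{a,b,z\}$ depends only on $N_{ab}$, $N_{ba}$ and the three labels. By (4), it can also be read from $\{t,a,b\}$ for a top $t$. Given two labels $z,z'$, choose a fifth label for $t$. This shows that the value does not depend on $z$. By (a), the resulting form represents $f(R)$ on every small face. Apply Lemma 1(a). ∎

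## 5. Monotone domains and the proof of Theorem B

Let $f$ be Arrovian on a domain of monotone preferences that allows tops and bottoms. Then (H1) and (H2) hold. Individual continuity is not used in this section.

A vector $\delta$ with coordinate sum zero is *improving* if it gives nonnegative total mass to every upper set of every voter's ranking. It is *strictly improving* if, in addition, each voter has an upper set of positive mass. Write $p\ge q$ if $p-q$ is improving.

Call a face *directed* if it supports a strictly improving vector. By weak Pareto, a directed face is regular, and $v_q(\delta)>0$ for strictly improving $\delta$. Taking limits and applying Lemma 4(b) gives:

**(M1)** In a directed face, every normal is nonnegative on improving vectors.

**(M2)** In a small face, $p'\ge p\succ q\ge q'$ implies $p'\succ q'$.

To prove (M2), add a unanimous bottom. Then $q$ is two-sided, and (M1) gives $p'\succ q$. Add a top instead to obtain $p'\succ q'$.

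**Lemma 6.** *If the social preference on a three-element chain depends only on its alternatives and their order, then it is PC.*

*Proof.* Take a chain $t,x,y,z$, in decreasing order, and an upper normal $u$ at $P\in(z,t)$. By (M1), $u(x)\ge u(y)$. By hypothesis and (F3), these two numbers are the same in a profile with the chain $t,y,x,z$. Hence $u(x)=u(y)$.

If the face were flat, Lemma 4(a) would give $v_r(x-y)=0$ at an interior $r$. But $x-y$ is strictly improving. So by (3) the face is SSB, and $\phi(x-y,P)=0$ for all $P\in(z,t)$. That is,
$$\phi(x,z)=\phi(y,z),\qquad\phi(t,x)=\phi(t,y).\tag{5}$$

Given a chain $a,b,c$, add a top to get $\phi(a,c)=\phi(b,c)$ from (5). Add a bottom instead to get $\phi(a,b)=\phi(a,c)$. ∎

For the next two lemmas, assume the domain also allows copies. By adding bottoms and copies one at a time, we can then realize any profile of weak orders on five alternatives.

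**Lemma 7.** *A bijection between triples that preserves all individual preferences on the triangles, possibly across different profiles, preserves the social preference.*

*Proof.* Add a copy $a'$ of one member $a$, for all voters. By (M2), replacing $a$ with $a'$ preserves social comparisons. Every bijection between triples is a composition of such replacements. Apply IIA. ∎

Call a triple *dichotomous* if each voter has at most two indifference classes on it. Monotonicity then determines the individual preferences on the triangle. So **the social preference on a dichotomous triple depends only on the pattern of rankings**. The same holds for pairs, by adding a copy.

**Lemma 8.** *If the social preference on every three-element chain is PC, then $f$ is pairwise utilitarian.*

*Proof.* Work above a unanimous bottom, with $\phi$ normalized as in Proposition 5(a).

Suppose the voters in $S$ prefer $b$ to $a$ and the others are indifferent. Add $e$ as a copy of $b$ for $S$ and as a top for the others. The alternatives $e$, $a$ and the bottom form a chain, so $\phi(e,a)=1$. The triple $\{a,b,e\}$ is dichotomous. Hence $\phi(b,a)$ is a number $w(S)$ depending only on $S$. We have $w(N)=1$, and $w(S)\ge0$ by (M1).

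For an arbitrary pair $a,b$, add $j$ and $k$. For each voter, let $j$ copy the better of $a,b$ and let $k$ copy the worse. Both $\pm(a+b-j-k)$ are improving, so $\phi(a+b-j-k,\cdot)=0$. Evaluating at $b$ and at $k$ gives
$$\phi(a,b)=w(N_{ab})-w(N_{ba}),\qquad w(N_{ab})+w(N_{ba})=w(N_{ab}\cup N_{ba}).$$
Thus $w$ is additive, and $f$ is pairwise utilitarian on all small faces. Apply Lemma 1(a). ∎

**Proof of Theorem B.** Assume the two conditions. Identify each ballot with its strict stochastic dominance relation, which is a monotone preference. The rule is then Arrovian and ordinal, so Lemma 6 applies. For weak orders, Lemma 8 finishes this direction.

For linear orders, Proposition 5(b) gives $\phi(a,b)=g_{ab}(N_{ab})$. Weak Pareto gives $\phi(\delta,x)\ge0$ for every strictly improving $\delta$ and every alternative $x$.

Place $a,b$ next to each other in every ranking, above $x$ exactly for the voters in $S$. Using both unanimous orders of $a,b$ gives $g_{ax}(S)=g_{bx}(S)$. Together with skew-symmetry, this shows that all $g_{ab}$ equal one function $g$. It satisfies $g(N)=1$ and $g(\emptyset)=-1$. Placing $b$ last instead gives $g(S)\ge-1$.

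For disjoint $S,S'$, use the rankings
$$S:\ \{c,a\}\succ x\succ\{e,b\},\qquad S':\ \{c,b\}\succ x\succ\{e,a\},\qquad\text{others}:\ x\succ\{c,a\}\succ\{e,b\}.$$
Putting $c$ and $e$ first within their braces makes $c+e-a-b$ strictly improving. Putting them second makes its negative strictly improving. Hence
$$g(S\cup S')+g(\emptyset)=g(S)+g(S').$$
So $w=(g+1)/2$ is a probability measure on $N$, and $g(S)=w(S)-w(N\setminus S)$, as required. Anonymity forces equal weights.

Conversely, pairwise utilitarianism clearly satisfies the first condition. Suppose $p$ strictly dominates $q$ for voter $i$, and put $\delta=p-q$. Then
$$\pi_i(p,q)=\sum_xq(x)\big[\delta(\{y:y\succ_i x\})+\delta(\{y:y\succsim_i x\})\big].$$
Every term is nonnegative. Choose an upper set of positive $\delta$-mass. The term of a best $x$ in the support of $q$ outside that set is positive. ∎

## 6. Proof of Theorem A

Assume the hypotheses of Theorem A.

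Call a coalition $S$ *active* if society prefers $b$ to $a$ when the voters in $S$ do and all others are indifferent. This does not depend on the pair or the profile. If $S$ is inactive, then $a\sim b$ in this situation, by (M2).

A union of disjoint inactive coalitions $S,S'$ is inactive. To see this, let $S$ rank $b\sim c\succ a\sim b'$ and let $S'$ rank $b'\sim c\succ a\sim b$. Let the others be indifferent among all four. Socially, $a\sim(b+b')/2$ by (F1). If $c\succ a$, then betweenness gives $(c+a)/2\succ a$. Then (M2) gives $(b+b')/2\succ a$, a contradiction.

Since $N$ is active, **some singleton $\{d\}$ is active**. The two cases of the theorem correspond to whether $N\setminus\{d\}$ is active.

**Lemma 9.** *Partition $N$ into nonempty sets $G$ and $H$, with $G$ active. Suppose the rankings are*
$$G:\ a\prec b\sim c\sim c',\qquad H:\ a\sim b\prec c\prec c'.$$

*(a) If $H$ is active, every face containing these four alternatives is socially SSB.*

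*(b) If $H$ is inactive, every normal $u$ at every $P\in(a,b)$ has $u(c)=u(b)$.*

*Proof.* Any such face is directed, by $c-a$. The triples $(a,b,c)$ and $(a,b,c')$ are dichotomous with the same pattern. By (F3) and (M1), every normal at $P\in(a,b)$ satisfies
$$u(c')=u(c)\ge u(b).\tag{6}$$

We claim that no interior point $r$ of the face satisfies
$$v_r(c'-c)=0<v_r(c-b).\tag{7}$$
For small $\varepsilon>0$, the voters in $H$ prefer $r+\varepsilon(c'-c)$ to $r$. By continuity, for all small $\eta,\eta'>0$ they also prefer
$$p=r+\varepsilon(c'-c)-\eta(c-b)+\eta'(b-a)$$
to $r$. The voters in $G$ prefer $p$ to $r$ by monotonicity. So $v_r(p)>0$. But (7) gives $v_r(p)<0$ when $\eta'/\eta$ is small. This proves the claim.

Consequently, if some normal has $u(c)>u(b)$, the face is not flat. Otherwise Lemma 4(a), (6) and (M1) would give (7). By (3), the face is then SSB.

(a) Here $c\succ b$. Put $P_s=sb+(1-s)a$. By continuity, $(1-\varepsilon)c+\varepsilon a\succ P_s$ for some $\varepsilon>0$ and some $s\in(1-\varepsilon,1)$. The upper normal at $P_s$ then satisfies $(1-\varepsilon)\,u(c-a)>s$. So $u(c-a)>1=u(b-a)$, and the face is SSB.

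(b) Suppose $u(c)>u(b)$. The face on $\{a,b,c,c'\}$ is then SSB, and $u$ is a positive multiple of $\phi(\cdot,P)$. Since $H$ is inactive, $\phi$ vanishes on pairs from $\{b,c,c'\}$. Hence $\phi(c'-c,a)=0<\phi(c-b,a)$. This gives (7) at every interior point, a contradiction. ∎

### Case 1: $N\setminus\{d\}$ is active

Put $G=\{d\}$ and $H=N\setminus\{d\}$. Take any profile with a chain $t,x,z$, in decreasing order. Add two copies as follows.

| | for $H$ | for $G$ |
|---|---|---|
| $b$ | copy of $z$ | copy of $t$ |
| $c$ | copy of $x$ | copy of $t$ |

Lemma 9(a), applied to $(z,b,c,t)$, shows that the face on these five alternatives has an SSB representation $\phi$. By activity and weak Pareto, the five numbers
$$\phi(t,x),\quad\phi(c,x),\quad\phi(c,b),\quad\phi(b,z),\quad\phi(t,z)$$
are positive. The ratios of consecutive numbers are determined on the triples
$$\{t,x,c\},\quad\{x,c,b\},\quad\{c,b,z\},\quad\{b,z,t\}.$$
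Each of these is dichotomous, with a fixed pattern. So $\phi(t,x)/\phi(t,z)$ does not depend on the profile.

Reversing all preferences preserves the hypotheses and the active coalitions. So $\phi(x,z)/\phi(t,z)$ does not depend on the profile either.

Lemmas 6 and 8 now show that $f$ is pairwise utilitarian. Both $G$ and $H$ have positive weight, since both are active. Finally, apply weak Pareto to a profile in which all voters have the same preference. It shows that this preference is contained in its PC extension.

### Case 2: $H=N\setminus\{d\}$ is inactive

*Step 1. If $a\sim_d b$, then $a\sim b$.*

Add $a^-$ and $b^+$ as copies of $a$ for $d$, and as a bottom and a top respectively for $H$. If $b\succ a$, then (M2) gives $b^+\succ a^-$. This contradicts the inactivity of $H$. The case $a\succ b$ is symmetric.

*Step 2. If $d$ has exactly two indifference classes on a triple $X$, then society agrees with $d$ on $\Delta_X$.*

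Add $e_0$ and $e_1$. For $d$, they copy a member of the lower and of the upper class respectively. For $H$, $e_0$ is a bottom and $e_1$ copies $e_0$. The enlarged face is directed, and $e_1\succ e_0$ because $\{d\}$ is active.

Let $h(p)$ be the probability of $d$'s upper class. For $0<s<1$, let $\ell$ be the lower normal at $P_s=se_1+(1-s)e_0$.

If $x\in X$ is in the upper class, then $(e_0,e_1,x)$ has the dichotomous pattern of $(a,b,c)$ in Lemma 9. So $\ell(x)=\ell(e_1)$.

If $x$ is in the lower class, (F3) lets us compute $\ell(x)$ after adding an alternative to $\{e_0,e_1,x\}$. Add $x'$, copying $e_1$ for $d$ and $x$ for $H$. Then $\ell(x')=\ell(e_1)$ as before. Both $\pm(x+e_1-x'-e_0)$ are improving, so $\ell(x)=\ell(e_0)$. Hence $\ell(q)=h(q)-s$ for all lotteries $q$ in the enlarged face.

Now take $p,q\in\Delta_X$ with $0<h(q)<h(p)<1$. Then $P_{h(p)}\succ q\succ e_0$, so $q$ is two-sided. Since $p\ge P_{h(p)}$, (M1) gives $p\succ q$. By (F2), this holds whenever $h(p)>h(q)$. Continuity and asymmetry give $p\sim q$ when $h(p)=h(q)$.

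*Step 3. In a small face, alternatives $a\sim_d a'$ are socially interchangeable.*

Add a unanimous bottom $z$. We show that $v_r(a)=v_r(a')$ at every interior $r$, using (3).

If the face is SSB, Steps 1 and 2 give $\phi(a,y)=\phi(a',y)$ for every alternative $y$. This suffices.

Suppose the face is flat. Let $x\sim_d x'$ and $y\not\sim_d x$, and suppose $v_r$ takes both signs on $\{x,x',y\}$. Its kernel then cuts that triangle in a nondegenerate segment of mutually indifferent points. By Step 2, the probability of $y$ is constant on this segment. Hence $v_r(x)=v_r(x')$.

Since $v_r(z)<0$, taking $y=z$ shows that $v_r$ is constant on any class of $d$ on which it is somewhere positive. The only remaining case is that $v_r$ is nonpositive on the class of $a$ and negative at $a$ or $a'$. Then take $x=a$, $x'=a'$ and any $y$ with $v_r(y)>0$.

By Lemma 4(b), every normal in the enlarged face vanishes on $a-a'$. The same argument, with signs reversed, works after adding a top. As in the proof of (M2), moving probability between $a$ and $a'$ therefore changes no social comparison.

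*Step 4. Voter $d$ is a dictator.*

Given a triple $\{a,b,x\}$, replace $a$ by an alternative that copies $a$ for $d$ and $x$ for $H$. Then do the same for $b$. By Step 3, these replacements preserve the social preference on the triangle. They preserve $d$'s preference and leave $H$ totally indifferent. By Lemma 7, the social preference on a triangle thus depends only on $\succ_d$.

So $f(R)$ and $f(\succ_d,\dots,\succ_d)$ agree on triangles. By Step 1 and weak Pareto, they rank $A$ by $d$'s weak order. Lemma 1(b) and weak Pareto give
$$f(R)=f(\succ_d,\dots,\succ_d)\supseteq{\succ_d}.$$

### Exclusivity and the converse

Suppose two weights are positive, and fix any voter $i$. Let $i$ rank $a\succ b\sim c$, and let all others rank $b\succ a\sim c$. For small $\varepsilon>0$, voter $i$ prefers $\varepsilon a+(1-\varepsilon)c$ to $b$, while society prefers $b$. So there is no dictator. The converse is immediate from the definition of pairwise utilitarianism. ∎

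**Proof of the Corollary.** Suppose the given preference ranks $a\succ b\succ c\succ e$ and is contained in its PC extension. Take the Steinhaus–Trybula cycle used in [2]:
$$p=c,\qquad q=\tfrac25a+\tfrac35e,\qquad r=\tfrac35b+\tfrac25e .$$
The values $\pi(p,q)$, $\pi(q,r)$ and $\pi(r,p)$ are positive. Obtain $r'$ from $r$ by moving a little probability from $b$ to $e$, keeping $\pi(r',p)>0$. Then $p\succsim q\succsim r\succ r'\succsim p$, which is impossible in a weak order. So the second case of Theorem A cannot occur. ∎

## 7. Proof of Theorem C

**Part 1.** Richness gives (H1). For a bottom $z$ we have $\pi_i(p,z)=1-p(z)$, and dually for a top, which gives (H2). The rule is ordinal by IIA, and strong Pareto makes it PC on chains. By Proposition 5(b), every social preference is SSB. Theorem 2 of [2], as stated in Section 1, now applies.

**Part 2.** Dominance gives each member of $\mathcal D$ betweenness on all faces. In particular, bottoms are floors and tops are ceilings. The preference on an edge is determined by the comparison of its endpoints.

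*Step 1. If voters 1 and 2 strictly disagree on a pair and all others are indifferent, then society is indifferent.*

By richness, let $\succ_1$ rank $t,a,b,c,z$ in decreasing order. Let $\succ_2$ be its reversal with $t$ and $z$ exchanged. Let the others be totally indifferent. By strong Pareto, $z$ is a social floor and $t$ a social ceiling. So the triangle on $\{a,b,c\}$ has social betweenness, by Lemma 2.

Work in this triangle. There $\succ_1$ is regular, $\succ_2$ is its reversal, and $I_1(r)\subseteq I(r)$ for every $r$.

Suppose the social preference is not total indifference. Let $W$ be the nonempty open set of interior points that take part in a strict social comparison. By (F2) and betweenness, each $r\in W$ lies in the closures of $U(r)$ and $L(r)$. So $I(r)$ is a line segment and equals $I_1(r)$.

An interior point $r'\notin W$ would lie in all these segments. Then $I_1(r')\supseteq W$, which is impossible. Thus $W$ is the whole interior.

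By continuity of the normals, society agrees with one fixed voter, 1 or 2, on all comparisons involving an interior point. The midpoint argument of Lemma 3 extends this to the three pairs of alternatives.

So society either is indifferent among $a,b,c$, or ranks them strictly with $b$ in the middle. By IIA and anonymity, the three social comparisons are unchanged when we repeat the construction with $a$ in the middle. Hence society is indifferent. IIA extends this to every profile described in Step 1.

*Step 2. Members of $\mathcal D$ that agree on $X$ agree on $\Delta_X$.*

This argument is from [2]. Give the first preference to voter 1, the reversal of the second to voter 2, and total indifference to the rest. By Step 1, strong Pareto and (F1), society is totally indifferent on $\Delta_X$. Any difference between the two preferences there would contradict strong Pareto.

*Step 3. Members of $\mathcal D$ are PC.*

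Regard the identity map on $\mathcal D$ as a rule with one voter. By Step 2 and richness, it is ordinal and satisfies (H1) and (H2).

Take a chain $t,x,y,z$. Step 2 and closure under permutations give $u(x)=u(y)$ for the upper normal at every $P\in(z,t)$. By continuity, some such $P$ is indifferent to $x$. There dominance gives $u(x)=0$, and hence $u(y)=0$. Since $x\succ y$, Lemma 4(a) rules out flatness.

So the face is SSB and (5) holds. As in Lemma 6, three-element chains are PC. By Proposition 5(b), each member of $\mathcal D$ is SSB, with $\phi(a,b)=1$ whenever $a\succ b$. ∎

## 8. The role of the hypotheses

Theorem A fails if any one of the following is dropped.

**Copies.** For injective $u:A\to(0,1)$, let
$$\phi_u(a,b)=\operatorname{sign}(u(a)-u(b))+\tfrac14(u(a)-u(b)).$$
These preferences are continuous and monotone, and the domain allows tops and bottoms. With three voters, let society use the sum of the three forms.

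On pairs this is majority rule. On larger faces, each voter's preference determines the scale of its form, because $\phi_u(a,b)+\phi_u(b,c)-\phi_u(a,c)=1$ whenever $u(a)>u(b)>u(c)$. So the rule is Arrovian. It is neither dictatorial nor pairwise utilitarian.

**Tops and bottoms.** Take two voters with dichotomous preferences, and let $h_i(p)$ be the probability of voter $i$'s approved set. Ranking lotteries by $(1+h_1)/(2-h_2)$ is Arrovian, and is of neither kind.

**Convexity of the complements of $U(q)$ and $L(q)$.** On the expected utility domain, let $p\succ q$ exactly when all voters prefer $p$. This rule satisfies weak Pareto and IIA, and its strict contour sets are open and convex. It is of neither kind.
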